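\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Dispersion and scattering on periodic metric graphs]{Dispersion and scattering for the NLS equation with combined nonlinearity on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

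\begin{document}

\begin{abstract}
We study the long-time behaviour of small solutions of the nonlinear Schr\"odinger equation with combined power nonlinearities on $\Z^d$-periodic metric graphs. We find a Diophantine condition on the edge lengths which is necessary and sufficient for dispersive estimates. It is also equivalent to global space-time bounds, with scattering, for small $H^1$ data and all large powers. The condition holds for almost all lengths, unless the Laplacian has an eigenvalue for every choice of lengths.

On the rectangular grid with sides $a,b$ we determine the critical power for these bounds: it is the larger of $6$ and the irrationality exponent of $b/a$. On almost every grid, small localized solutions decay like $t^{-1/2}$ and scatter for all powers above $5$, hence in part of the range of the dimensional crossover.
\end{abstract}

\maketitle

\section{Introduction}

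This paper concerns the behaviour for large times of the solutions of
\begin{equation}\label{NLS}
i\partial_t u+u''+f(u)=0,\qquad f(u):=\alpha|u|^{q-2}u+\beta|u|^{p-2}u,\qquad u(0)=u_0\in H^1(\cG),
\end{equation}
where $\alpha,\beta\in\R$, $3\le q\le p$, and Kirchhoff conditions are imposed at the vertices. Throughout, $\cG$ is a \emph{$d$-periodic metric graph}, $d\ge1$. This means that $\cG$ is connected and that $\Z^d$ acts freely on it by length-preserving automorphisms, with finitely many orbits of edges, of lengths $\ell=(\ell_1,\dots,\ell_N)\in(0,\infty)^N$. The space $H^1(\cG)$ consists of the continuous functions $u$ with $u,u'\in L^2(\cG)$, and $H=-d^2/dx^2$ is the self-adjoint operator with form $\|u'\|_2^2$ on $H^1(\cG)$.

The stationary theory of \eqref{NLS} has been developed in a series of works on ground states, that is, minimizers of the energy at fixed mass. For a single focusing power $p<6$, they exist for all masses on $1$-periodic graphs \cite{Do}. On the square and hexagonal grids this remains true for $p<4$, whereas for $4\le p<6$ they exist only above a critical mass \cite{ADST,ADR}. This is the \emph{dimensional crossover}. Soave and Villata \cite{SV} established it on all $2$-periodic graphs and for combined nonlinearities, which is the starting point of the present work. We refer to \cite{Do2,BCDT,SVV} for fine grids, grids with defects and product spaces.

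A critical mass raises a dynamical question: when there is no small ground state, do small solutions disperse? On the lattice $\Z^d$ this was conjectured by Weinstein \cite{We}, and proved for small data and large powers by Stefanov and Kevrekidis \cite{SK}. On metric graphs, dispersive estimates are known for finite trees with half-lines \cite{BI}, for the tadpole \cite{AAN} and for regular trees \cite{AS}. They are also known for periodic potentials on the line \cite{Fi,Cu}. On periodic graphs, the evolution has been described on long but finite time intervals \cite{GPS}. We are not aware of any global dispersive estimate or scattering theorem in this setting.

There is a specific obstruction. Unlike the lattice Laplacian, $H$ has infinitely many spectral bands. Some of them can be flat, and then $H$ has compactly supported eigenfunctions \cite{Ku}. When no band is flat, the high bands can still be extremely close to flat. Our aim is to show that, for large powers, this is the only obstruction, and to measure its effect exactly on the grid.

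\begin{definition}\label{def S}
We say that $(S_q)$ holds on $\cG$ if there exist $\eps,C>0$ such that every solution of \eqref{NLS} with $\|u_0\|_{H^1}\le\eps$ is global and satisfies
\[
\|u\|_{L^\infty(\R;H^1)}+\|u\|_{L^{q-2}(\R;L^\infty)}\le C\|u_0\|_{H^1}.
\]
\end{definition}

By Lemma \ref{lem nonlin} below, this property does not depend on $\alpha,\beta,p$. It implies that these solutions \emph{scatter}: there exist $u_\pm\in H^1(\cG)$ such that
\begin{equation}\label{scatter}
\|u(t)-e^{-itH}u_\pm\|_{H^1}\to0\quad\text{and}\quad\|u(t)\|_\infty\to0\qquad\text{as }t\to\pm\infty.
\end{equation}

\medskip
\noindent\textbf{Main results on general periodic graphs.}
To the combinatorial graph we associate in \eqref{def Z} a closed, $2\pi\Z^N$-periodic set $\cZ\subset\R^N$. It has the property that, for $k>0$, the number $k^2$ is an eigenvalue of $H$ if and only if $k\ell\in\cZ$. Let $\delta(k):=\min\{1,\dist(k\ell,\cZ)\}$. We consider the condition
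\begin{equation}\tag{$D$}
\delta(k)>0\ \text{ for all }k>0,\quad\text{and there exist $c,\tau>0$ such that }\delta(k)\ge ck^{-\tau}\ \text{ for all }k\ge1 .
\end{equation}
For integers $j\ge0$, we denote by $\Pi_j$ the spectral projection of $\sqrt H$ on $[j,j+1)$.

\begin{theorem}\label{thm general}
On any $d$-periodic metric graph, the following are equivalent:
\begin{itemize}
\item[($i$)] condition $(D)$ holds;
\item[($ii$)] there exist $C,\sigma,\tau>0$ such that $\|e^{-itH}\Pi_j\|_{L^1\to L^\infty}\le C(1+j)^\tau|t|^{-\sigma}$ for all $j\ge0$ and $t\neq0$;
\item[($iii$)] there exists $q_0$ such that $(S_q)$ holds for every $q>q_0$;
\item[($iv$)] $(S_q)$ holds for some $q$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm generic}
Fix the combinatorial graph and the action of $\Z^d$. Then either $H$ has an eigenvalue for every $\ell\in(0,\infty)^N$, or $(D)$ holds for almost every $\ell$.
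\end{theorem}

Graphs containing a loop fall in the first class, and the rectangular grid in the second.

\medskip
\noindent\textbf{Main results on the grid.}
Let $\cG_{a,b}$ be the planar grid with vertices $a\Z\times b\Z$. Let $\omega$ be the \emph{irrationality exponent} of $b/a$, namely the infimum of the numbers $\nu$ such that
\[
\inf_{n\ge1}\ n^{\nu-1}\dist(nb/a,\Z)>0 .
\]
We set $\omega=\infty$ if there is no such $\nu$, in particular if $b/a$ is rational. One has $\omega=2$ for almost every ratio, and for every irrational algebraic ratio by Roth's theorem. Every value in $[2,\infty]$ occurs.

\begin{theorem}\label{thm grid}
On $\cG_{a,b}$:
\begin{itemize}
\item[($i$)] if $q\ge6$ and $q>\omega$, then $(S_q)$ holds;
\item[($ii$)] if $q<6$ or $q<\omega$, then $(S_q)$ fails.
\end{itemize}
\end{theorem}

In particular, on almost every grid all small $H^1$ solutions of the quintic equation scatter. For localized data we can go below the power $6$.

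\begin{theorem}\label{thm loc}
Let $\cG=\cG_{a,b}$ with $\omega<3$. Then
\begin{equation}\label{W11}
\|e^{-itH}\phi\|_\infty\le C|t|^{-1/2}\left(\|\phi\|_1+\|\phi'\|_1\right)\qquad\forall\phi\in H^1\cap W^{1,1}.
\end{equation}
If $q>5$ and $\eps:=\|u_0\|_{H^1}+\|u_0\|_{W^{1,1}}$ is small enough, then the solution of \eqref{NLS} is global, satisfies $\|u(t)\|_\infty\le C\eps(1+|t|)^{-1/2}$, and scatters.
\end{theorem}

\begin{remark}
The critical power for ground states on $\cG_{a,b}$ is the two-dimensional one, $4$, for all $a,b$ \cite{SV}. The critical power for $(S_q)$ is $\max\{6,\omega\}$. The one-dimensional value $6$ appears because some band functions are stationary along whole lines of quasi-momenta. For the same reason the rate $|t|^{-1/2}$ in \eqref{W11} is optimal; see Remark \ref{rem sharp}.
\end{remark}

\begin{remark}
Suppose that the edges of some cycle of $\cG$ have lengths in $h\Z$, as on the square grid. Then there are arbitrarily small solutions which do not scatter, for every $f$. Indeed, take the small solutions of $-\varphi''-f(\varphi)=E\varphi$ bifurcating from the first Dirichlet eigenvalue of $(0,h/2)$. Extend them by odd reflections along the cycle, and by zero elsewhere. Then $e^{-iEt}\varphi$ solves \eqref{NLS}. This construction is well known, see e.g.\ \cite{NPS}. Hence, on a graph with cycles, scattering fails for a dense set of lengths.

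Apart from this case, our negative statements concern the bound in Definition \ref{def S}, and we do not exhibit non-scattering solutions. We also point out that $q_0$ in Theorem \ref{thm general} is not explicit, and that we treat small data, not all data below the critical mass.
\end{remark}

The proof of Theorem \ref{thm general} does not classify the singularities of the band functions. We only show that the group velocity cannot concentrate near one value, and we make this quantitative, for all bands at once, by o-minimality. The description of the high bands through a linear flow on a torus is due to Barra and Gaspard \cite{BG}, and was used for periodic graphs by Band and Berkolaiko \cite{BB}. For the use of o-minimality in oscillatory integrals we are indebted to \cite{CM,BGZZ}. The nonlinear argument, based on an $L^r_tL^\infty_x$ estimate with loss of derivatives, follows \cite{BGT}. The role of the ratio $b/a$ in the spectral theory of rectangular graphs was discovered by Exner \cite{Ex}. On the grid, the decisive fact for us is an exact formula for the curvature of the Fermi curves, see \eqref{curv}.

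\medskip
\noindent\textbf{Structure of the paper and notation.}
Section \ref{sec pre} contains preliminary material. Theorems \ref{thm general} and \ref{thm generic} are proved in Section \ref{sec gen}, and Theorems \ref{thm grid} and \ref{thm loc} in Section \ref{sec grid}. We write $\jap{t}:=1+|t|$ and $\cB:=[-\pi,\pi]^d$. The constants $c,C>0$, and those implicit in $\asymp$, may depend on the graph and on the equation, but never on $j$ or $t$.

\section{Preliminaries}\label{sec pre}

\subsection{Bloch decomposition}
We recall some standard facts from \cite[Chapters 2 and 4]{BK}. Choose one edge in each orbit, identify it with $[0,\ell_e]$, and let $K$ be the union of these $N$ edges. The transform $\hat u(\xi,x)=\sum_{g\in\Z^d}e^{-ig\cdot\xi}u(g+x)$ decomposes $H$ into a direct integral over $\xi\in\cB$ of self-adjoint operators $H(\xi)\ge0$ on $L^2(K)$, with discrete spectrum. Since $\cG$ is connected, $0$ is an eigenvalue of $H(\xi)$ only for $\xi=0$.

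For real $k\ne0$, we write a solution of $-\psi''=k^2\psi$ on the edge $e$ as $c_e^+e^{ikx}+c_e^-e^{ik(\ell_e-x)}$. The vertex conditions express the outgoing amplitudes at each vertex in terms of the incoming ones, through an orthogonal matrix independent of $k$ and $\ell$. For $H(\xi)$ they read
\[
\mathbf c=S(\xi)D(k\ell)\mathbf c,\qquad\mathbf c=(c_e^\pm)\in\mathbb C^{2N}.
\]
Here $D(\theta)$ is diagonal, with each entry $e^{i\theta_e}$ repeated twice. The matrix $S(\xi)$ is unitary for real $\xi$, and its entries are trigonometric polynomials. We set
\begin{equation}\label{def Z}
F(\theta,\xi):=\det\big(I-S(\xi)D(\theta)\big),\qquad\cZ:=\{\theta\in\R^N:\ F(\theta,\xi)=0\ \text{ for all }\xi\}.
\end{equation}
Thus $k^2$ is an eigenvalue of $H(\xi)$ if and only if $F(k\ell,\xi)=0$. It is an eigenvalue of $H$ if and only if this happens on a set of $\xi$ of positive measure, that is, if and only if $k\ell\in\cZ$. Since $S(\xi)$ is unitary,
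\begin{equation}\label{F to 1}
F(\theta+iy\ell,\xi)\to1\quad\text{as }y\to+\infty,\text{ uniformly in }\theta\in\R^N,\ \xi\in\R^d.
\end{equation}

\subsection{Definable families and oscillatory integrals}
By \emph{definable} we mean globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. This class contains the semialgebraic sets and the restrictions of analytic functions to compact boxes. It is closed under first-order constructions, such as projections, infima and derivatives. A \emph{definable family} is one which is jointly definable in its variables and parameters. We use the following facts \cite{vdDM}.
\begin{itemize}
\item[(O1)] For a definable family of real functions of one variable there exists $M$ such that the domain of each function is a union of at most $M$ points and open intervals, on each of which the function is $C^2$ and monotone.
\item[(O2)] A definable function on a subset of $\R^d$ is $C^2$ near almost every point of its domain.
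\item[(O3)] If $\epsilon:(0,1)\to(0,\infty)$ is definable, then $\epsilon(\eta)>\eta^L$ for some $L>0$ and all small $\eta$.
\end{itemize}

\begin{lemma}\label{lem osc}
Let the sets and functions below range over fixed definable families, with $|w|\le1$. There exists $C$, depending only on the families, with the following properties.
\begin{itemize}
\item[($i$)] If $\lambda$ is $C^2$ near $\Omega\subset\cB$, $t>0$, and $|\nabla\lambda-g/t|>\eps$ on $\Omega$, then
$\left|\int_\Omega e^{i(g\cdot\xi-t\lambda)}w\,d\xi\right|\le C/(t\eps)$.
\item[($ii$)] If $d=2$ and $\Gamma\subset\cB$ is a subset of a $C^2$ curve, whose curvature has modulus at least $\varkappa>0$ on $\Gamma$, then $\left|\int_\Gamma e^{ig\cdot\xi}w\,ds\right|\le C(|g|\varkappa)^{-1/2}$.
\item[($iii$)] If $\Omega\subset\cB$ contains no closed cube of side $\eta$ parallel to the axes, then $|\Omega|\le C\eta$.
\end{itemize}
\end{lemma}

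\begin{proof}
We use the first derivative test \cite[Chapter VIII]{St}: if $\Psi'$, $\operatorname{Re}w$ and $\operatorname{Im}w$ are monotone on an interval $J$, then $|\int_Je^{i\Psi}w|\le C/\inf_J|\Psi'|$.

($i$) Split $\Omega$ according to the first index $m$ such that $|t\partial_m\lambda-g_m|>t\eps/\sqrt d$. By (O1), each line in the $m$-th coordinate direction meets the $m$-th piece in boundedly many points and intervals to which the test applies. Integrating in the remaining variables gives the claim.

($ii$) By (O1), $\Gamma$ is a union of boundedly many points and arcs with the following properties. Each arc is a graph over a coordinate axis, and $w$ and $g\cdot T$ are monotone on it, where $T$ is the unit tangent. Along such an arc $T$ turns monotonically, by an angle at most $\pi$. So the part where $|g\cdot T|\le\eps|g|$ has length at most $C\eps/\varkappa$. The rest contributes at most $C/(\eps|g|)$. Take $\eps=(\varkappa/|g|)^{1/2}$.

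($iii$) Let $\Omega^0:=\Omega$ and $\Omega^m:=\{\xi:\xi+[0,\eta]\mathbf e_m\subset\Omega^{m-1}\}$. These sets form definable families, so $|\Omega^{m-1}\setminus\Omega^m|\le C\eta$ by (O1) and Fubini's theorem. By assumption $\Omega^d=\emptyset$.
\end{proof}

We now place all the bands of $H$ in one definable family. Given $\vartheta\in[0,2\pi]^N$ and a \emph{real} number $j\ge0$, let $k_1(\xi)<k_2(\xi)<\dots$ be the positive solutions $k\in[j,j+1)$ of
\begin{equation}\label{roots}
F\big(\vartheta+(k-j)\ell,\xi\big)=0 .
\end{equation}
They are finitely many by \eqref{F to 1}, and their number is uniformly bounded by (O1). Let $\lambda_n:=k_n^2$, and let $\Omega_n\subset\cB$ be the open set of points near which $k_n$ is defined and $C^2$. These objects are definable in $(\xi,\vartheta,j)$.

If $j$ is an integer and $\vartheta\equiv j\ell$ modulo $2\pi\Z^N$, the $\lambda_n(\xi)$ are the distinct positive eigenvalues of $H(\xi)$ in $[j^2,(j+1)^2)$. For these values of the parameters we consider
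\begin{equation}\label{def I}
I_j(t,g):=\sum_n\int_{\Omega_n}e^{i(g\cdot\xi-t\lambda_n(\xi))}w_n(\xi)\,d\xi,\qquad g\in\Z^d .
\end{equation}
The amplitudes $w_n$ are always taken from a fixed, uniformly bounded, definable family. In particular $|I_j|\le C$.

\begin{lemma}\label{lem kernel}
For $x,y\in K$, the value at $(g+x,y)$ of the integral kernel of $e^{-itH}\Pi_j$ has the form \eqref{def I}. Moreover, for $j\ge1$ and $\phi\in H^1$, the function $j\,e^{-itH}\Pi_j\phi$ is obtained by applying to $\phi'$ a periodic kernel of the same form.
\end{lemma}

\begin{proof}
Let $\pi_n(\xi;x,y)$ be the kernel of the eigenprojection of $H(\xi)$ associated with $\lambda_n(\xi)$. By the Bloch decomposition and (O2), the first claim holds with $w_n=(2\pi)^{-d}\pi_n$. For an eigenfunction $\psi$ of $H(\xi)$ we have $\langle\hat\phi,\psi\rangle=\lambda_n^{-1}\langle\hat\phi',\psi'\rangle$, so the second claim holds with $w_n=(2\pi)^{-d}j\lambda_n^{-1}\partial_y\pi_n$. It remains to check that these amplitudes are admissible.

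They are bounded, because the multiplicities are at most $2N$ and every solution of $-\psi''=k^2\psi$ on an edge satisfies $\|\psi\|_\infty+\jap{k}^{-1}\|\psi'\|_\infty\le C\|\psi\|_2$.

The Gram matrix of $e^{ikx}$ and $e^{ik(\ell_e-x)}$ has entries $\ell_e$ and $\sin(k\ell_e)/k$. By linear algebra, $\pi_n$ and $\partial_y\pi_n$ are therefore semialgebraic functions of $S(\xi)$, $k$, $e^{ik\ell_e}$, $e^{ikx}$ and $e^{iky}$, where $k=k_n(\xi)$. We write $e^{ikx}=e^{ijx}e^{i(k-j)x}$ and regard $e^{ijx}$ as an independent parameter on the unit circle. Doing the same for the other exponentials, we obtain a definable family.
\end{proof}

\subsection{From the linear to the nonlinear equation}
Since $H^1(\cG)\hookrightarrow L^\infty(\cG)$ and $q\ge3$, the map $f$ is Lipschitz on bounded subsets of $H^1(\cG)$. Hence \eqref{NLS} has a unique maximal solution, which is global if it stays bounded in $H^1$. Moreover,
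\begin{equation}\label{f H1}
\|f(u)\|_{H^1}\le C\|u\|_\infty^{q-2}\|u\|_{H^1}\qquad\text{if }\|u\|_{H^1}\le1 .
\end{equation}

\begin{lemma}\label{lem nonlin}
Let $r:=q-2$. Then $(S_q)$ is equivalent to
\begin{equation}\label{strich}
\|e^{-itH}\phi\|_{L^r(\R;L^\infty)}\le C\|\phi\|_{H^1}\qquad\forall\phi\in H^1(\cG),
\end{equation}
and it implies \eqref{scatter}. If $r>2$, a sufficient condition for \eqref{strich} is
\begin{equation}\label{suff}
\sum_{j\ge0}\jap{j}^{-2}\|e^{-itH}\Pi_j\|_{L^1\to L^\infty}\le C|t|^{-2/r}\qquad\forall t\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{strich}, and let $X(T)$ be the sum of the two norms in Definition \ref{def S}, computed on $[-T,T]$. As long as $X\le1$, Duhamel's formula and \eqref{f H1} give
\[
X\le C\|u_0\|_{H^1}+C\|f(u)\|_{L^1_tH^1}\le C\|u_0\|_{H^1}+CX^{q-1}.
\]
A continuity argument yields $(S_q)$. Since $f(u)\in L^1(\R;H^1)$, the limits $u_\pm$ of $e^{itH}u(t)$ exist in $H^1$. The functions $t\mapsto\|e^{-itH}u_\pm\|_\infty$ are uniformly continuous and belong to $L^r(\R)$, so they vanish at infinity. This proves \eqref{scatter}.

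Conversely, assume $(S_q)$, and let $u_\eps$ be the solution with datum $\eps\phi$. Then $\|f(u_\eps)\|_{L^1_tH^1}=O(\eps^{q-1})$. Hence $u_\eps/\eps\to e^{-itH}\phi$ in $L^\infty_tH^1$, and \eqref{strich} follows from Fatou's lemma.

Finally, let $\Lambda:=\sum_j\jap{j}\Pi_j$, so that $\|\Lambda\phi\|_2\asymp\|\phi\|_{H^1}$. By \eqref{suff} and the Hardy--Littlewood--Sobolev inequality, $G\mapsto\int e^{-i(t-s)H}\Lambda^{-2}G(s)\,ds$ is bounded from $L^{r'}_tL^1_x$ to $L^r_tL^\infty_x$. This is the $TT^*$ form of \eqref{strich}.
\end{proof}

\section{General periodic graphs}\label{sec gen}

\subsection{Sufficiency of $(D)$}
For $\eta\in(0,1)$, let $\cP_\eta$ be the compact set formed by the point $(\vartheta,j)=(0,0)$ and by the pairs $(\vartheta,j)\in[0,2\pi]^N\times[1,1/\eta]$ such that
\[
\dist(\vartheta+\kappa\ell,\cZ)\ge\eta\qquad\forall\kappa\in[0,1].
\]
The main step is the following non-concentration property of the group velocity.

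\begin{proposition}\label{prop nonconc}
Suppose that $H$ has no eigenvalue. There exist $L,\eta_0>0$ such that, for all $\eta\le\eta_0$, $(\vartheta,j)\in\cP_\eta$, $v\in\R^d$ and $n$,
\[
\big|\{\xi\in\Omega_n:\ |\nabla\lambda_n(\xi)-v|\le\eta^L\}\big|\le C\eta .
\]
\end{proposition}

\begin{proof}
Let $\epsilon(\eta)$ be the infimum of the numbers $\eps\in(0,1]$ such that, for some $(\vartheta,j)\in\cP_\eta$, $v$ and $n$, the set $\{\xi\in\Omega_n:|\nabla\lambda_n-v|\le\eps\}$ contains a closed cube of side $\eta$. If there is no such number, put $\epsilon(\eta):=1$. This function is definable. By (O3) and Lemma \ref{lem osc}-($iii$), it is enough to prove that $\epsilon(\eta)>0$ for each $\eta$.

Suppose that $\epsilon(\eta)=0$. We then have a sequence of cubes of side $\eta$ on which the corresponding functions $\lambda_n$ are uniformly bounded and differ from affine functions by $o(1)$. Up to a subsequence, the parameters converge to some $(\vartheta,j)\in\cP_\eta$, the cubes to a cube $Q$, and the affine functions to an affine function $\lambda$, with gradient $v$. Passing to the limit in \eqref{roots},
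\begin{equation}\label{limit}
F\big(\vartheta+(\sqrt{\lambda(\xi)}-j)\ell,\xi\big)=0,\qquad j\le\sqrt{\lambda(\xi)}\le j+1,\qquad\forall\xi\in Q.
\end{equation}

Assume first that $v=0$. Since $F$ is analytic in $\xi$, we obtain $\vartheta+(\sqrt\lambda-j)\ell\in\cZ$. If $j\ge1$, this contradicts the definition of $\cP_\eta$. If $j=0$, the parameters are eventually equal to $(0,0)$, and the constant $\lambda$ belongs to the spectrum of $H(\xi)$ for all $\xi$ in the interior of $Q$. Then $\lambda$ is an eigenvalue of $H$, which is excluded.

Assume now that $v\ne0$. Take $\xi_0$ in the interior of $Q$, let $k_0:=\sqrt{\lambda(\xi_0)}>0$, and define
\[
\xi(k):=\xi_0+(k^2-k_0^2)\,v/|v|^2,\qquad k\in\mathbb C .
\]
By \eqref{limit}, the entire function $k\mapsto F(\vartheta+(k-j)\ell,\xi(k))$ vanishes for real $k$ near $k_0$, hence identically. But $\xi(iy)$ is real for real $y$, so this contradicts \eqref{F to 1}.
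\end{proof}

\subsection{Necessity of $(D)$}

\begin{proposition}\label{prop nec}
If $(S_q)$ holds, then $H$ has no eigenvalue and $\delta(k)\ge ck^{1-q}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem nonlin}, estimate \eqref{strich} holds, and it excludes eigenfunctions. Let $k\ge1$. We may assume that $\delta:=\delta(k)$ is small, and choose $\theta\in\cZ$ with $|k\ell-\theta|=\delta$.

The matrix $I-S(\xi)D(\theta)$ is singular over the ring of trigonometric polynomials in $\xi$. By Cramer's rule it has a nonzero null vector whose entries are, up to sign, minors or zero. Their degree is bounded independently of $\theta$. The Fourier coefficients of this vector are amplitudes $c^\pm$ on the edges of $\cG$. They vanish outside a fixed compact set $K'$, and they satisfy the vertex relations with $\theta$ in place of $k\ell$.

On each edge in the orbit of $e$ we define
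\[
\psi(x):=c^+e^{i\varphi(x)}+c^-e^{i(\theta_e-\varphi(x))},\qquad\varphi(x):=kx+(\theta_e-k\ell_e)\chi_e(x),
\]
where $\chi_e$ is smooth, equal to $0$ near $0$ and to $1$ near $\ell_e$. Near every vertex, $\psi$ solves $-\psi''=k^2\psi$ with the prescribed incoming and outgoing amplitudes. Hence it belongs to the domain of $H$. As $k\ge1$ and $\delta$ is small, $\|\psi\|_2$ is comparable with the norm of the amplitudes. After normalization,
\[
\|\psi\|_2=1,\qquad\|\psi\|_{H^1}\le Ck,\qquad\|(H-k^2)\psi\|_2\le Ck\delta .
\]
Thus $\|e^{-itH}\psi-e^{-itk^2}\psi\|_2\le1/2$ for $|t|\le c/(k\delta)$. Since $\psi$ is supported in $K'$, we have $\|e^{-itH}\psi\|_\infty\ge c$ for these times. Now \eqref{strich} gives $(k\delta)^{-1/(q-2)}\le Ck$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
($i$)$\Rightarrow$($ii$). We may suppose that $\tau\ge1$ in $(D)$. If $j$ is an integer and $\vartheta\equiv j\ell$, then $(\vartheta,j)\in\cP_\eta$ and $\eta\le\eta_0$ whenever $\eta\le c\jap{j}^{-\tau}$. We split \eqref{def I} according to whether $|\nabla\lambda_n-g/t|\le\eta^L$ or not. Proposition \ref{prop nonconc} and Lemma \ref{lem osc}-($i$) give
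\[
|I_j(t,g)|\le C\eta+\frac C{|t|\eta^L}.
\]
Let $\sigma:=1/(L+1)$. If $|t|^{-\sigma}\le c\jap{j}^{-\tau}$, we choose $\eta=|t|^{-\sigma}$. Otherwise we use $|I_j|\le C$. In both cases $|I_j|\le C\jap{j}^\tau|t|^{-\sigma}$, and Lemma \ref{lem kernel} yields ($ii$).

($ii$)$\Rightarrow$($iii$). Let $r>\max\{2,2/\sigma,2\tau/\sigma\}$. Combining ($ii$) with the uniform bound on the kernel, we obtain
\[
\|e^{-itH}\Pi_j\|_{L^1\to L^\infty}\le C\jap{j}^{2\tau/(\sigma r)}|t|^{-2/r}.
\]
Since $2\tau/(\sigma r)<1$, condition \eqref{suff} holds.

The implication ($iii$)$\Rightarrow$($iv$) is trivial, and ($iv$)$\Rightarrow$($i$) is Proposition \ref{prop nec}.
\end{proof}

\subsection{Generic lengths}

\begin{proof}[Proof of Theorem \ref{thm generic}]
Write $F=\sum_gP_g(z)e^{ig\cdot\xi}$, where the $P_g$ are polynomials in $z_e=e^{i\theta_e}$. Then $\cZ$ is their common zero set on the torus. We distinguish two cases.

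\emph{The $P_g$ have a nonconstant common factor $P$.} For fixed $\xi$, the polynomial $F$ has constant term $1$ and degree two in each variable, and it contains the monomial $\prod_ez_e^2$. Therefore $P(0)\ne0$, and $P$ contains a monomial which is divisible by all its other monomials. Hence, for every $\ell$, the exponential sum $k\mapsto P(e^{ik\ell_1},\dots,e^{ik\ell_N})$ has at least two distinct frequencies, and so it has infinitely many complex zeros.

These zeros are real, because $S(\xi)D(k\ell)$ or its inverse is a strict contraction when $k\notin\R$. If $k\ne0$ is one of them, then $k^2$ is an eigenvalue of every $H(\xi)$, and thus of $H$.

\emph{There is no such factor.} Then the common zero set in $\mathbb C^N$ has complex dimension at most $N-2$. Its intersection with the torus is a real algebraic set of dimension at most $N-2$. Consequently, the $\rho$-neighbourhood of $\cZ$ has measure at most $C\rho^2$ in each period cell \cite[Chapter 5]{YC}.

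Fix a compact box $\mathcal L\subset(0,\infty)^N$ and $k_*>0$. By scaling and periodicity,
\[
|\{\ell\in\mathcal L:\dist(k\ell,\cZ)<\rho\}|\le C\rho^2\qquad\forall k\ge k_* .
\]
Let $J\subset[k_*,\infty)$ be an interval of length one. Discretizing $J$ with step $\rho$, we find
\[
|\{\ell\in\mathcal L:\ \dist(k\ell,\cZ)<\rho\ \text{ for some }k\in J\}|\le C\rho .
\]
Letting $\rho\to0$ shows that, for almost every $\ell$, we have $\delta(k)>0$ for all $k>0$. Taking $J=[j,j+1]$ and $\rho=j^{-2}$, the Borel--Cantelli lemma gives $(D)$ with $\tau=2$ for almost every $\ell$.
\end{proof}

\section{The rectangular grid}\label{sec grid}

Let $\cG=\cG_{a,b}$ and $\gamma:=b/a$, and write $\|x\|:=\dist(x,\Z)$ for $x\in\R$. For $k>0$ we set
\[
s_1:=\sin ka,\quad s_2:=\sin kb,\quad s_0:=\sin k(a+b),\quad s_-:=\min\{|s_1|,|s_2|\},\quad s_+:=\max\{|s_1|,|s_2|\}.
\]
If $s_1s_2\ne0$, a Bloch eigenfunction is determined by its value at the vertex. The Kirchhoff condition then shows that $k^2$ is an eigenvalue of $H(\xi)$ if and only if
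\begin{equation}\label{disp}
\Phi(k,\xi):=\frac{\cos ka-\cos\xi_1}{s_1}+\frac{\cos kb-\cos\xi_2}{s_2}=0 .
\end{equation}
If $s_1=0\ne s_2$, then $k^2$ can be an eigenvalue only when $e^{i\xi_1}=\cos ka$, and symmetrically if $s_2=0\ne s_1$. If $s_1=s_2=0$, there is an eigenfunction supported on each rectangle. Hence $\cZ=(\pi\Z)^2$.

If $\gamma$ is rational, $H$ has eigenvalues and $(S_q)$ fails for every $q$. From now on $\gamma$ is irrational. The values of $k$ with $s_1s_2=0$ then concern only a null set of $\xi$, and we ignore them in the integrals \eqref{def I}.

\subsection{The dispersive estimate}
For $j\ge1$, let $\delta_j:=\min_{k\in[j,j+1]}s_+>0$.

\begin{proposition}\label{prop grid}
We have $|I_0(t,g)|\le C|t|^{-1/2}$, and $|I_j(t,g)|\le C(j\delta_j|t|)^{-1/2}$ for all $j\ge1$.
\end{proposition}

\begin{proof}
We take $t>0$ and $j\ge1$, and discuss $j=0$ at the end. We consider one term in \eqref{def I} and drop the index $n$.

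\emph{Step 1. Geometry of the Fermi curves.} Let $A:=\cot ka$ and $B:=\cot kb$. At a point of the curve $\{\Phi(k,\cdot)=0\}$ there is $\zeta\in\R$ such that
\[
\cos\xi_1=\cos ka+\zeta s_1,\qquad\cos\xi_2=\cos kb-\zeta s_2 .
\]
Put $m:=\sqrt{1+\zeta^2}$. Since $\partial_{\xi_i}\Phi=\sin\xi_i/s_i$, we compute
\[
X:=(\partial_{\xi_1}\Phi)^2=1-2A\zeta-\zeta^2,\qquad Y:=(\partial_{\xi_2}\Phi)^2=1+2B\zeta-\zeta^2,
\]
and $\partial_{\xi_1}^2\Phi=A+\zeta$, $\partial_{\xi_2}^2\Phi=B-\zeta$, $\partial_{\xi_1}\partial_{\xi_2}\Phi=0$. Moreover,
\[
R:=-\partial_k\Phi=a(1-A\zeta)+b(1+B\zeta)=\frac a2(X+m^2)+\frac b2(Y+m^2).
\]
Let $W:=X+Y$. As $|\zeta s_i|\le2$, we obtain
\begin{equation}\label{basic}
|\nabla k|=\frac{\sqrt W}R,\qquad R\asymp W+m^2,\qquad m\le\frac C{s_+},\qquad R\le\frac{Cm}{s_-}\le\frac C{s_-s_+}.
\end{equation}
Where $W>0$, the curvature of the Fermi curve has modulus
\begin{equation}\label{curv}
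\varkappa=\frac{|(A+\zeta)Y+(B-\zeta)X|}{W^{3/2}}=\frac{|A+B|\,m^2}{W^{3/2}}=\frac{|s_0|}{s_-s_+}\,\frac{m^2}{W^{3/2}} .
\end{equation}

\emph{Step 2. Small velocities.} Let $i$ be an index with $|s_i|=s_-$. By \eqref{basic},
\[
|\partial_ik|=\frac{|\sin\xi_i|}{s_-R}\ge c\,s_+|\sin\xi_i| .
\]
Therefore $|\nabla\lambda|=2k|\nabla k|\ge c\,j\delta_j\min_i|\sin\xi_i|$, and
\begin{equation}\label{small}
|\{|\nabla\lambda|\le\eps\}|\le\frac{C\eps}{j\delta_j}\qquad\forall\eps>0 .
\end{equation}

\emph{Step 3. A bound on the curvature.} For $\rho>0$, let $\varkappa(k,\rho)$ be the infimum of $\varkappa$ on the part of the Fermi curve where $\rho/2<|\nabla k|\le\rho$. If this part is empty, put $\varkappa(k,\rho):=\infty$. We claim that
\begin{equation}\label{claim}
\int_j^{j+1}\big(\rho^3\varkappa(k,\rho)\big)^{-1/2}\,dk\le C\delta_j^{-1/2},
\end{equation}
uniformly in $\rho$. At a point of that part, \eqref{basic} and \eqref{curv} give
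\[
\mathcal Q:=(\rho^3\varkappa)^{-1/2}\asymp\frac{R^{3/2}}m\left(\frac{s_-s_+}{|s_0|}\right)^{1/2}.
\]
If $W\le m^2$, then $R\asymp m^2\le Cs_+^{-2}$, and so $\mathcal Q\le Cs_+^{-1}|s_0|^{-1/2}$.

If $W>m^2$, then $R\asymp W\asymp\rho^{-2}$. By \eqref{basic} we have $R/m\le C/s_-$ and $s_-s_+\le C\rho^2$. The first of these inequalities gives
\[
\mathcal Q\le\frac C\rho\left(\frac{s_+}{s_-|s_0|}\right)^{1/2}.
\]
When $s_-\ge s_+/2$, the second one gives $\rho\ge cs_+$, and again $\mathcal Q\le Cs_+^{-1}|s_0|^{-1/2}$. When $s_-<s_+/2$, the addition formula yields
\[
|s_0|\ge s_+\sqrt{1-s_-^2}-s_-\ge cs_+ .
\]
In this case $\mathcal Q\le C\rho^{-1}s_-^{-1/2}$, and $s_-\le C\rho^2/\delta_j$.

Altogether, the integral in \eqref{claim} is bounded by
\[
C\int_j^{j+1}\frac{dk}{s_+|s_0|^{1/2}}+\frac C\rho\int_{[j,j+1]\cap\{s_-\le C\rho^2/\delta_j\}}\frac{dk}{s_-^{1/2}} .
\]
The second term is at most $C\delta_j^{-1/2}$. For the first one, note that the set $\{k\in[j,j+1]:s_+\le h\}$ has measure at most $Ch$. Hence the integral of $|s_0|^{-1/2}$ over this set is at most $Ch^{1/2}$. Summing over dyadic values $h\ge\delta_j$, we obtain the bound $C\sum_hh^{-1/2}\le C\delta_j^{-1/2}$. This proves \eqref{claim}.

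\emph{Step 4. Conclusion.} Let $v:=g/t$. We first integrate over the region where $|\nabla\lambda|>2|v|$. The part where $|\nabla\lambda|\le\eps$ is controlled by \eqref{small}. On the rest we have $|\nabla\lambda-v|>\eps/2$, and Lemma \ref{lem osc}-($i$) applies. The total is at most
\[
\frac{C\eps}{j\delta_j}+\frac C{t\eps},
\]
which is $C(j\delta_jt)^{-1/2}$ for $\eps=(j\delta_j/t)^{1/2}$.

It remains to consider the region where $0<|\nabla\lambda|\le2|v|$, since $\{\nabla\lambda=0\}$ is a null set by \eqref{small}. We split it into the pieces where $\rho/2<|\nabla k|\le\rho$, with $\rho$ dyadic. Only the values $\rho\le2|v|/j$ occur.

On each piece we use the coarea formula $d\xi=dk\,ds/|\nabla k|$. The factor $e^{-it\lambda}$ is constant on each Fermi curve, and the amplitude $\rho w/|\nabla k|$ is bounded and definable. By Lemma \ref{lem osc}-($ii$) and \eqref{claim}, the piece contributes at most
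\[
\frac C\rho\int_j^{j+1}\big(|g|\varkappa(k,\rho)\big)^{-1/2}\,dk\le C\left(\frac\rho{|g|\delta_j}\right)^{1/2}.
\]
The sum over dyadic $\rho\le2|g|/(jt)$ is at most $C(j\delta_jt)^{-1/2}$.

Finally, let $j=0$, and fix a small $k_*>0$. On $k\in[k_*,1)$ the previous argument applies, with $j$ and $\delta_j$ replaced by positive constants. For $k<k_*$ there is only the lowest band. It is analytic near $\xi=0$, and by \eqref{disp}
\[
\lambda(\xi)=\frac1{a+b}\left(\frac{\xi_1^2}a+\frac{\xi_2^2}b\right)+O(|\xi|^4).
\]
Hence $\nabla\lambda$ is a diffeomorphism there, and $|\{|\nabla\lambda-v|\le\eps\}|\le C\eps$. Lemma \ref{lem osc}-($i$) with $\eps=t^{-1/2}$ completes the proof.
\end{proof}

\subsection{The critical power}
Suppose that $\delta_j$ is small and is attained at $k$. Then $ka=\pi n+O(\delta_j)$ for some integer $n\asymp j$, and $kb\in\pi\Z+O(\delta_j)$. It follows that $\|n\gamma\|\le C\delta_j$. Each $n$ arises in this way from boundedly many $j$. Therefore, for $s,\theta>0$ with $s+\theta>1$,
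\begin{equation}\label{j to n}
\sum_{j\ge1}j^{-s}(j\delta_j)^{-\theta}\le C+C\sum_{n\ge1}n^{-s}\big(n\|n\gamma\|\big)^{-\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm grid}]
($i$) Let $r:=q-2\ge4$. By Lemma \ref{lem kernel}, Proposition \ref{prop grid} and the bound $|I_j|\le C$,
\[
\|e^{-itH}\Pi_j\|_{L^1\to L^\infty}\le C(j\delta_j|t|)^{-2/r}\qquad\forall j\ge1,
\]
and the corresponding norm for $j=0$ is at most $C|t|^{-2/r}$. In view of \eqref{suff} and \eqref{j to n}, it suffices to show that
\[
\sum_{n\ge1}n^{-2}\big(n\|n\gamma\|\big)^{-2/r}<\infty .
\]
The terms with $n\|n\gamma\|\ge1/2$ are summable. For each of the others, Legendre's theorem \cite[Theorem 19]{Kh} gives $n=ln_i$, where $l\ge1$ is an integer and $n_i$ is the denominator of a convergent of $\gamma$. Moreover $\|n\gamma\|\ge\|n_i\gamma\|$.

Fix $\nu\in(\omega,q)$, so that $\|n_i\gamma\|\ge cn_i^{1-\nu}$. The remaining terms then add up to at most
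\[
C\sum_ll^{-2}\sum_in_i^{-2+2(\nu-2)/r}.
\]
This is finite, because $\nu-2<r$ and the $n_i$ grow at least geometrically.

($ii$) Assume that $(S_q)$ holds. For $k=\pi n/a$ we have $\delta(k)\le\pi\|n\gamma\|$. Proposition \ref{prop nec} then gives $\|n\gamma\|\ge cn^{1-q}$, and so $\omega\le q$.

We now prove that $r=q-2\ge4$. Let $k_0:=\pi/a$, and note that $\sin k_0b\ne0$. Near $k_0$, we multiply \eqref{disp} by $s_1$ and obtain
\[
G(k,\xi):=\cos ka-\cos\xi_1+\frac{\cos kb-\cos\xi_2}{\sin kb}\,\sin ka=0 .
\]
Let $\xi_2$ range over a compact interval on which $\cos\xi_2\ne\cos k_0b$. There $\partial_kG(k_0,\xi)$ is bounded away from zero, while $G(k_0,\xi)=-1-\cos\xi_1$. By the implicit function theorem, for small $h$ and $0<\pi-\xi_1\le h$, the operator $H(\xi)$ has an eigenvalue in $[k_0^2-Ch^2,k_0^2+Ch^2]$.

Let $\Pi$ be the spectral projection of $H$ on this interval. Its kernel satisfies $\int_K\Pi(x,x)\,dx\ge ch$. Hence $M:=\Pi(x_0,x_0)\ge ch$ for some point $x_0$. The function $\phi:=\Pi(\cdot,x_0)$ satisfies $\|\phi\|_2^2=M$ and $\|\phi\|_{H^1}\le CM^{1/2}$. Moreover,
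\[
|(e^{-itH}\phi)(x_0)|=|\langle e^{-itH}\phi,\phi\rangle|\ge M/2\qquad\text{for }|t|\le ch^{-2}.
\]
Thus \eqref{strich} gives $Mh^{-2/r}\le CM^{1/2}$, and so $h^{1/2-2/r}\le C$ for all small $h$. This forces $r\ge4$.
\end{proof}

\begin{remark}\label{rem sharp}
The same functions show that the exponent $1/2$ cannot be improved in Proposition \ref{prop grid} or in \eqref{W11}. Indeed, let $\Pi^*$ be a smooth, compactly supported function of $H$ equal to the identity near $k_0^2$. It has an integrable kernel, so \eqref{W11} with a rate $\sigma>1/2$ would give $\|e^{-itH}\Pi^*\|_{L^1\to L^\infty}\le C\jap{t}^{-\sigma}$. The same rate in Proposition \ref{prop grid} would give this bound for the projection $\Pi_j$ with $k_0\in[j,j+1)$, and for the adjacent ones. In either case the $TT^*$ argument would yield \eqref{strich}, with some $r<4$, for the functions $\phi$ above, and we have just excluded this.
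\end{remark}

\subsection{Localized data}

\begin{proof}[Proof of Theorem \ref{thm loc}]
By both parts of Lemma \ref{lem kernel} and by Proposition \ref{prop grid},
\[
\|e^{-itH}\phi\|_\infty\le C|t|^{-1/2}\Big(\|\phi\|_1+\|\phi'\|_1\sum_{j\ge1}j^{-1}(j\delta_j)^{-1/2}\Big).
\]
By \eqref{j to n}, estimate \eqref{W11} follows once we show that $\sum_nn^{-3/2}\|n\gamma\|^{-1/2}<\infty$.

Fix $\nu\in(\omega,3)$, and let $J\ge1$ be dyadic. Modulo $1$, the points $n\gamma$ with $0\le n<2J$ are at mutual distance at least $cJ^{1-\nu}$. Therefore
\[
\sum_{J\le n<2J}n^{-3/2}\|n\gamma\|^{-1/2}\le CJ^{-3/2}\sum_{l=1}^J\big(lJ^{1-\nu}\big)^{-1/2}\le CJ^{(\nu-3)/2},
\]
which is summable over dyadic $J$. This proves \eqref{W11}.

Let $\|\phi\|_*:=\|\phi\|_{H^1}+\|\phi\|_{W^{1,1}}$. By \eqref{W11} and the embedding of $H^1$ into $L^\infty$,
\[
\|e^{-itH}\phi\|_\infty\le C\jap{t}^{-1/2}\|\phi\|_* .
\]
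We define
\[
X(T):=\sup_{|t|\le T}\left(\|u(t)\|_{H^1}+\jap{t}^{1/2}\|u(t)\|_\infty\right).
\]
As long as $X\le1$, inequality \eqref{f H1} and the Cauchy--Schwarz inequality give
\[
\|f(u(t))\|_*\le C\|u\|_\infty^{q-2}\|u\|_{H^1}+C\|u\|_\infty^{q-3}\|u\|_{H^1}^2\le CX^{q-1}\jap{t}^{-(q-3)/2}.
\]
Since $q>5$, the right-hand side is integrable in time, and
\[
\int_\R\jap{t-s}^{-1/2}\jap{s}^{-(q-3)/2}\,ds\le C\jap{t}^{-1/2}.
\]
Duhamel's formula yields $X\le C\eps+CX^{q-1}$. By continuity, if $\eps$ is small, the solution is global and $X\le C\eps$ for all times. In particular $f(u)\in L^1(\R;H^1)$, and \eqref{scatter} follows.
\end{proof}

\end{document}
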